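\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Gant}{G_{\rm ant}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title{Finiteness of essential dimension for algebraic groups and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

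\section{Introduction}

A basic theorem of Reichstein \cite{r00} says that a linear algebraic group has finite essential dimension: its torsors over fields can all be defined using a bounded number of parameters. Brosnan, Reichstein and Vistoli (\cite{brv}, Corollary 3.4) extended this to algebraic stacks of finite type with affine stabilizers. Once affineness is dropped, both behaviours occur. A complex abelian variety of dimension $g$ has essential dimension $2g$ (Brosnan \cite{bro}), whereas the stack of curves of genus one has infinite essential dimension (\cite{brv}, Theorem 1.2).

In this paper we determine exactly which algebraic groups and stacks have finite essential dimension over a field of characteristic $0$. We first fix some notation. By an algebraic group we mean a group scheme of finite type over a field. If $\cX$ is an algebraic stack over $k$ and $\xi$ is an object of $\cX$ over an extension $L$ of $k$, then $\ed_k\xi$ is the least transcendence degree over $k$ of a subfield of $L$ to which $\xi$ descends. The supremum of these numbers is $\ed_k\cX$, and for an algebraic group $G$ one puts $\ed_kG=\ed_k BG$.

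The kernel $\Gant$ of the map $G\to\Spec\mathcal O(G)$ is smooth, connected and commutative, and $G/\Gant$ is affine (\cite{dg}, III.3.8). The group $\Gant$ is a semi-abelian variety in positive characteristic, and an extension of a semi-abelian variety by a vector group in characteristic $0$ (\cite{aa}, \S 2). In both cases we call this semi-abelian variety $S(G)$. It is trivial if and only if $G$ is affine. In characteristic $0$ we write $k_G$ for the extension of $k$ generated by the torsion points of $\Gant$, or equivalently of $S(G)$.

\begin{theo}\label{groups} Let $G$ be an algebraic group over a field $k$ of characteristic $p\geq 0$.
\begin{enumerate}
\item[a)] For $p=0$, the essential dimension of $G$ is finite if and only if $k_G$ is a finite extension of $k$.
\item[b)] For any $p$, if the $\ell$-primary torsion of $\Gant$ generates an infinite extension of $k$ for some prime $\ell\neq p$, then $\ed_kG=\infty$.
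\end{enumerate}
\end{theo}

Infinitude was previously established for Tate curves \cite{brv} and for abelian varieties over number fields (Brosnan--Sreekantan \cite{bs}). Remark 4 of \cite{bs} points out that the theorem of Karpenko and Merkurjev \cite{km} also settles abelian varieties over $p$-adic fields, and Brosnan \cite{bro2} announced an extension to a larger class of fields. Statement $b)$ follows the same line of thought. Statement $a)$ is, to our knowledge, new already for elliptic curves, and it cannot be proved one prime at a time. Indeed, we shall see that there are elliptic curves of infinite essential dimension whose essential $\ell$-dimension is at most $2$ for every $\ell$. The additional input is Birkar's boundedness theorem for Fano varieties.

Our main result extends the criterion to stacks, which we take in the sense of \cite{lmb}. It says that finiteness can be tested on each automorphism group separately.

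\begin{theo}\label{stacks} For an algebraic stack $\cX$ of finite type over a field $k$ of characteristic $0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The essential dimension of $\cX$ is finite.
\item[(ii)] For every finitely generated extension $K$ of $k$ and every $\xi\in\cX(K)$, the $K$-group $G=\Aut(\xi)$ satisfies $\ed_KG<\infty$.
\item[(iii)] For all $K$ and $G$ as in {\rm (ii)}, the extension $K_G$ of $K$ is finite.
\end{enumerate}
\end{theo}

Over the usual base fields this takes a concrete form. The first part below is a converse to the finiteness theorem of \cite{brv}, and holds in every characteristic.

\begin{cor}\label{concrete} Let $\cX$ be an algebraic stack of finite type over a field $k$ of characteristic $p\geq 0$.
\begin{enumerate}
\item[a)] Suppose that $k(\mu_{\ell^\infty})$ is infinite over $k$ for some prime $\ell\neq p$, or that $p=0$ and $k(\mu_\infty)$ is infinite over $k$. Then $\ed_k\cX<\infty$ if and only if all stabilizers of $\cX$ are affine.
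\item[b)] Suppose that $k$ is algebraically closed and $p=0$. Then $\ed_k\cX<\infty$ if and only if for every geometric point $\xi$ of $\cX$ the semi-abelian variety $S(\Aut(\xi))$ descends to $k$.
\end{enumerate}
\end{cor}

Part $a)$ applies to finite fields, to finitely generated fields and to non-archimedean local fields. In part $b)$ it does not suffice that the abelian quotients of the stabilizers descend to $k$; see Remark \ref{poincare}. We do not obtain a complete criterion over all fields of positive characteristic. The obstacle is described in Remarks \ref{limits}.

By Theorem \ref{groups}, real abelian varieties have finite essential dimension. As an application of the method we compute it. Together with \cite{bro} and Corollary \ref{concrete} $a)$, this gives the essential dimension of every abelian variety over every local field.

\begin{theo}\label{real} Let $A$ be an abelian variety of dimension $g$ over $\R$, and let $2^s$ be the number of connected components of $A(\R)$. Then
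$$
\ed_{\R}A=2g+s.
$$
\end{theo}

Thus a real elliptic curve has essential dimension $2$ or $3$, according as its discriminant is negative or positive.

The lower bounds are proved in Section \ref{secgroups}, the upper bounds in Section \ref{secstacks}, and Theorem \ref{real} in Section \ref{secreal}.

\section{Algebraic groups}\label{secgroups}

Here we prove Theorem \ref{groups} $b)$ and the necessity of the condition in $a)$. Sufficiency will come out as a special case of Theorem \ref{stacks}.

Two general facts will be used throughout. First, essential dimension does not increase under extension of the base field (\cite{brv}, Proposition 2.8). Second, if $M$ is a finite subgroup of an algebraic group $G$ and $Q$ is an $M$-torsor over a field, then
\begin{equation}\label{sub}
\ed_kQ\leq\ed_k(Q\times^MG)+\dim G,\qquad \ed_kM\leq \ed_kG+\dim G.
\end{equation}
This is (\cite{brv}, Theorem 3.2) for the morphism $BM\to BG$. As in \cite{bs}, we shall apply it to torsion subgroups. For $n$ invertible in $k$, the group $\Gant[n]=S(G)[n]$ is finite \'etale, and its geometric points form a free $\Z/n\Z$-module.

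For a finite commutative group $M$ of order invertible in $k$ we denote by $\widehat M$ its group of characters over a separable closure. Recall that $M$ is diagonalizable if and only if the Galois action on $\widehat M$ is trivial. The weights of a faithful representation of $M$ form a Galois-stable set of generators of $\widehat M$.

\begin{lem}\label{roots} Let $G$ be a non-affine algebraic group over $k$, and $\ell\neq p$ a prime. The groups $\Gant[\ell^m]$ are constant for all $m$ if and only if they are diagonalizable for all $m$. In this case $\mu_{\ell^\infty}\subset k$.
\end{lem}

\begin{proof} Let $A\neq0$ be the abelian quotient of $S(G)$, and $\chi$ the $\ell$-adic cyclotomic character. The group $A[\ell^m]$ is a quotient of $\Gant[\ell^m]$. So under the first condition the Galois group acts trivially on the Tate module $T_\ell A$, and under the second it acts through $\chi$. A polarization gives a nonzero equivariant pairing $T_\ell A\times T_\ell A\to\Z_\ell(1)$. Hence $1=\chi$ in the first case and $\chi^2=\chi$ in the second. In both cases $\mu_{\ell^\infty}\subset k$, and then the two conditions agree.
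\end{proof}

We need the following theorem of L\"otscher, MacDonald, Meyer and Reichstein (\cite{lmmr}, Theorem 1.1), which builds on \cite{km}.

\medskip

\noindent $(*)$ {\em Let $M$ be a finite commutative $k$-group of $\ell$-power order, with $\ell\neq p$. Assume that the image $\Gamma$ of the Galois group in $\Aut(\widehat M)$ is an $\ell$-group. Then $\ed_kM$ is the least dimension of a faithful representation of $M$ over $k$.}

\medskip

In the situation of $(*)$, suppose $\ed_kM\leq d$. Then $\Gamma$ acts faithfully on a set of at most $d$ weights, and therefore
\begin{equation}\label{fact}
|\Gamma|\ \text{ divides }\ d!.
\end{equation}

We can now prove statement $b)$. Assume that $G$ is not affine and has finite essential dimension. By (\ref{sub}) there is a $d$ with $\ed_k\Gant[\ell^m]\leq d$ for all $m$. After a finite extension of $k$ the group $\Gant[\ell]$ is diagonalizable, and then the Galois group acts on the characters of each $\Gant[\ell^m]$ through an $\ell$-group. By (\ref{fact}) these $\ell$-groups have bounded order. The corresponding extensions of $k$ increase with $m$, so a single finite extension diagonalizes all the $\Gant[\ell^m]$. By Lemma \ref{roots} this extension contains the coordinates of all $\ell$-primary torsion points, as required.

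\medskip

For statement $a)$ we must control all primes simultaneously. This is the purpose of the next proposition.

\begin{prop}\label{key} For every $d\geq0$ there is an integer $C(d)$ with the following property. If $M$ is a finite commutative group over a field $k$ of characteristic $0$ and $\ed_kM\leq d$, then $M$ becomes diagonalizable over an extension of $k$ of degree at most $C(d)$.
\end{prop}

Granting this, let $G$ have finite essential dimension. By (\ref{sub}) and the proposition, the smallest extension $k_n$ of $k$ diagonalizing $\Gant[n]$ has degree bounded independently of $n$. Since $k_n\subset k_{n'}$ for $n\mid n'$, the union of the $k_n$ is finite over $k$. By Lemma \ref{roots} it contains $k_G$. This is the necessity in $a)$.

\medskip

It remains to prove Proposition \ref{key}, so we assume $p=0$ until the final remarks of this section. The idea of bounding essential dimension from below by means of Birkar's theorem is due to Reichstein \cite{r18}, who treats constant groups via the Jordan property. The induction on Mori fibre spaces used below is modelled on Prokhorov and Shramov \cite{ps}. In our case the object to be bounded is the Galois action on $\widehat M$, while $M$ itself may be arbitrarily large.

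Call a normal projective variety a {\em terminal Fano variety} if it is geometrically integral, has terminal singularities and has ample anticanonical divisor. By Birkar's theorem (\cite{birkar}, Theorem 1.1) those of dimension at most $d$ over an algebraically closed field of characteristic $0$ form a bounded family. Consequently there are positive integers $m(d)$ and $N(d)$ such that for every terminal Fano variety $F$ of dimension at most $d$, over any field of characteristic $0$,
\begin{equation}\label{bab}
-m(d)K_F\ \text{ is very ample and }\ h^0(F,-m(d)K_F)\leq N(d).
\end{equation}
Indeed, both properties can be checked over an algebraic closure.

The first lemma is the equivariant minimal model program. Since $M$ need not be constant, we recall how it follows from the usual one.

\begin{lem}\label{mori} Let $X$ be a normal projective unirational $k$-variety of positive dimension, with a faithful action of a finite $k$-group $M$. Then $X$ is equivariantly birational to a variety $X_1$ admitting an equivariant surjection $X_1\to Y$, where $Y$ is normal and projective, $\dim Y<\dim X$, and the generic fibre is a terminal Fano variety over $k(Y)$.
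\end{lem}

\begin{proof} By functorial resolution of singularities we may take $X$ smooth. Let $\pi:X\to X'=X/M$ be the quotient map, and write $K_X=\pi^*(K_{X'}+\Delta)$ with $\Delta$ the usual branch divisor. The pair $(X',\Delta)$ is $\Q$-factorial and klt. As $X$ is uniruled, $K_{X'}+\Delta$ is not pseudo-effective. So a minimal model program over $k$ leads to a Mori fibre space $(X_1',\Delta_1)\to Y'$ (\cite{bchm}, Corollary 1.3.3; see \cite{prok} for non-closed fields).

Let $\pi_1:X_1\to X_1'$ be the normalization in $k(X)$, and $X_1\to Y\to Y'$ the Stein factorization. The group $M$ acts on $X_1$ and on $Y$. The map $X\dashrightarrow X_1$ extracts no divisors, so $K_{X_1}=\pi_1^*(K_{X_1'}+\Delta_1)$. Hence $-K_{X_1}$ is ample over $Y$.

Let $E$ be a divisor over $X$, lying above a divisor $E'$ over $X'$ with ramification index $e$. The discrepancies satisfy
$$
1+a(E,X)=e\,\bigl(1+a(E',X',\Delta)\bigr),
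$$
and likewise for $X_1$ (\cite{komo}, proof of Proposition 5.20). Discrepancies do not decrease during the program, and those of contracted divisors increase strictly (\cite{komo}, Lemma 3.38). If $E$ is exceptional over $X_1$, it is either exceptional over $X$ or a contracted divisor of $X$. In both cases $a(E,X_1)>0$. Thus $X_1$ is terminal, and so is the generic fibre of $X_1\to Y$.
\end{proof}

\begin{lem}\label{filt} Let $M$ be a finite commutative $k$-group acting faithfully on a normal projective unirational $k$-variety $X$ of dimension at most $d$. Then $M$ has a filtration by $k$-subgroups whose successive quotients are all diagonalizable over one extension of $k$ of degree at most $(N(d)!)^{\dim X}$.
\end{lem}

\begin{proof} We use induction on $\dim X$. If $\dim X=0$, then $M$ is trivial. Otherwise take $X_1\to Y$ as in Lemma \ref{mori}. Let $F$ be its generic fibre, $K=k(Y)$, and $M_1\subset M$ the kernel of the action on $Y$.

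The $K$-group $(M_1)_K$ acts faithfully on $F$. By (\ref{bab}) it therefore acts faithfully on the $K$-vector space $H^0(F,-m(d)K_F)$, of dimension at most $N(d)$. The weights generate $\widehat{M_1}$ and are permuted by the absolute Galois group of $K$. This group surjects onto that of $k$, because $Y$ is geometrically integral. So $M_1$ is diagonalizable over an extension of $k$ of degree at most $N(d)!$. We conclude by applying the inductive hypothesis to the faithful action of $M/M_1$ on the unirational variety $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}] Choose a faithful representation $V$ of $M$. The $M$-torsor $\Spec k(V)\to\Spec k(V)^M$ descends to a subfield $K_0$ of transcendence degree at most $d$. The descended torsor is the spectrum of an $M$-stable subfield $E_0\subset k(V)$, finite over $K_0$, on which $M$ acts faithfully. Normalizing a projective model of $K_0$ in $E_0$, we get a variety to which Lemma \ref{filt} applies. Let $k'$ be the resulting extension of $k$, and $\Gamma$ the image of its absolute Galois group in $\Aut(\widehat M)$.

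Write $M=\prod M_\ell$ as the product of its primary components, and let $\Gamma_\ell$ be the image of $\Gamma$ in $\Aut(\widehat{M_\ell})$. The group $\Gamma_\ell$ acts trivially on the successive quotients of a filtration of the $\ell$-group $\widehat{M_\ell}$, so it is an $\ell$-group. We have $\ed_{k'}M_\ell\leq d$ by (\ref{sub}), hence $|\Gamma_\ell|$ divides $d!$ by (\ref{fact}). The orders $|\Gamma_\ell|$ are pairwise coprime and $\Gamma$ embeds in $\prod\Gamma_\ell$. Therefore $|\Gamma|\leq d!$, and we may take $C(d)=d!\,(N(d)!)^d$.
\end{proof}

\begin{remas}\label{limits}\rm ${}$

\noindent 1. Here is the example announced in the introduction. Let $E$ be an elliptic curve over $\Q$ without complex multiplication. By Serre's theorem \cite{serre}, the image of the Galois group in ${\rm GL}_2(\widehat\Z)$ is open, so it contains $\prod_{\ell>\ell_0}\{\pm1\}$ for some $\ell_0\geq2$. Let $k$ be the fixed field of the preimage of this subgroup. Then $k_E$ is infinite over $k$, and $\ed_kE=\infty$ by what we have just proved.

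On the other hand, fix a prime $\ell$. Over an extension of degree prime to $\ell$, any given $E$-torsor acquires $\ell$-power order, and $E[\ell^m]$ becomes isomorphic to $\mu_{\ell^m}^2$ for all $m$. The torsor is then induced from a $\mu_{\ell^m}^2$-torsor, which depends on two parameters. So the essential $\ell$-dimension of $E$ over $k$ is at most $2$.

\smallskip

\noindent 2. Let $E$ be an ordinary elliptic curve over an algebraically closed field $k$ of characteristic $p>0$. Every $E$-torsor over a field is induced from some $E[n]$, and $E[n]$ is the product of $\Z/p^m\Z$, for some $m$, with a subgroup of $\Gm^2$. Together with (\ref{sub}) this shows that $\ed_kE$ is finite if and only if the numbers $\ed_k(\Z/p^m\Z)$ are bounded. Their unboundedness is a weak form of a conjecture of Ledet \cite{ledet}, which we are unable to prove. Any complete criterion in characteristic $p$ would have to decide it.
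\end{remas}

\section{Algebraic stacks}\label{secstacks}

We turn to Theorem \ref{stacks}. The implication (ii) $\Rightarrow$ (iii) was proved in the previous section. The implication (i) $\Rightarrow$ (ii) results from the following observation, valid in all characteristics.

\begin{lem}\label{twist} If $\xi\in\cX(K)$ for an extension $K$ of $k$, then $\ed_K\Aut(\xi)\leq\ed_k\cX$.
\end{lem}

\begin{proof} Put $G=\Aut(\xi)$, and let $P$ be a $G$-torsor over an extension $L$ of $K$. Twisting $\xi$ by $P$ gives an object $\eta\in\cX(L)$ with $\Isom(\xi_L,\eta)\cong P$. Suppose $\eta$ descends to an object $\eta_0$ over a subfield $L_0$ containing $k$, and let $L_1=KL_0\subset L$. The $G$-space $\Isom(\xi_{L_1},(\eta_0)_{L_1})$ becomes isomorphic to $P$ over $L$, so it is a torsor. Thus $\ed_KP\leq\trdeg_KL_1\leq\trdeg_kL_0$.
\end{proof}

For (iii) $\Rightarrow$ (i) we work in characteristic $0$. The plan is to remove the affine quotient of the stabilizers by passing to a frame bundle, and then to replace the remaining commutative groups by their torsion subgroups. We begin with the second step. For the trivial gerbe under a complex abelian variety it is Brosnan's upper bound \cite{bro}.

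Say that an algebraic group $Z$ has {\em split torsion} if it is connected and commutative, and $Z[n]$ is diagonalizable for every $n$. Recall that in characteristic $0$ multiplication by $n$ on a connected commutative group $Z$ is an \'etale isogeny, whose kernel is geometrically generated by at most $2\dim Z$ elements.

\begin{prop}\label{gerbe} Let $\cG$ be a gerbe of finite type over a field $L$ of characteristic $0$. Suppose that there is an object $\xi\in\cG(L')$, where $[L':L]=N$, such that $Z=\Aut(\xi)$ has split torsion. Then
$$
\ed_L\cG\leq 2N\dim Z.
$$
\end{prop}

\begin{proof} Since $Z$ is commutative, $\cG$ is banded by a commutative $L$-group $B$ with $B_{L'}\cong Z$, and it is classified by an element of $H^2(L,B)$ (\cite{giraud}, IV.3). As $B$ is smooth, this is a Galois cohomology group, so the class is killed by some $m\geq1$. It therefore comes from $H^2(L,B[m])$. We obtain a $B[m]$-gerbe $\cG_m$ and, by extension of the band, a $B[n]$-gerbe $\cG_n$ for each multiple $n$ of $m$, with morphisms
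$$
\cG_m\to\cG_n\to\cG.
$$

Let $E$ be an extension of $L$ and $\eta\in\cG(E)$. The fibre of $\cG_n\to\cG$ over $\eta$ is a torsor $P_n$ under $B/B[n]$. Identify $B/B[n]$ with $B$ through multiplication by $n$. Then the projection $B/B[m]\to B/B[n]$ becomes multiplication by $n/m$, so that $[P_n]=(n/m)[P_m]$ in the torsion group $H^1(E,B)$. Hence $\eta$ lifts to an object $\eta_n\in\cG_n(E)$ for all sufficiently divisible $n$. The same applies to $\xi$, and we fix an $n$ for which both objects lift.

Now $(\cG_n)_{L'}$ is the classifying stack of $Z[n]$. This group is diagonalizable, so it has a faithful representation $V$ of dimension $2\dim Z$. View $V$ as a vector bundle on $(\cG_n)_{L'}$, and push it forward along the finite \'etale map to $\cG_n$. The result is a vector bundle $\mathcal V$ of rank $2N\dim Z$. Its pullback to $L'$ contains $V$ as a direct summand, so the stabilizers of $\cG_n$ act faithfully on $\mathcal V$.

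These stabilizers are finite \'etale. The points with trivial automorphism group thus form a dense open substack $\mathcal U$ of the total space of $\mathcal V$, and $\mathcal U$ is an algebraic space of dimension $2N\dim Z$ over $L$. The preimage of $\mathcal U$ in the affine space $\eta_n^*\mathcal V$ is a nonempty open subset. It has an $E$-point, since $E$ is infinite. So $\eta_n$, and with it $\eta$, is the image of an $E$-point of $\mathcal U$. It follows that $\eta$ descends to the residue field of a point of $\mathcal U$, whose transcendence degree over $L$ is at most $2N\dim Z$.
\end{proof}

Next we make this bound uniform in families. We use the fact that an algebraic stack of finite type over $k$ has a finite stratification by reduced locally closed substacks, each of which is a gerbe over an integral scheme of finite type (\cite{lmb}, Th\'eor\`eme 11.5).

\begin{lem}\label{family} Let $\cY$ be an algebraic stack of finite type over $k$, and $W\to\cY$ a surjective morphism from a $k$-scheme of finite type. Assume that for each point $w\in W$ the automorphism group of the corresponding object of $\cY(k(w))$ has split torsion. Then $\ed_k\cY<\infty$.
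\end{lem}

\begin{proof} After stratifying, we may assume that $\cY$ is a gerbe over a scheme $Y$. The map $W\to Y$ is surjective and of finite type. Hence there is an $N$ such that each fibre $W_y$ has a closed point of degree at most $N$ over $k(y)$. To see this, spread out a closed point of a generic fibre and use noetherian induction on $Y$. Let $e$ be a bound for the dimensions of the stabilizers of $\cY$.

An object $\eta$ of $\cY$ over a field is an object of the gerbe $\cY_y$ for some $y\in Y$. By Proposition \ref{gerbe},
$$
\ed_k\eta\leq\trdeg_kk(y)+\ed_{k(y)}\cY_y\leq\dim Y+2Ne.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{stacks}] Assume (iii). This condition is inherited by locally closed substacks. By noetherian induction, it suffices to treat a nonempty open substack of $\cX_{\rm red}$. We may thus assume that $\cX$ is a gerbe over an integral normal scheme $U$, and we are free to shrink $U$. Let $F$ be the function field of $U$. Choose an object $\xi$ of the generic gerbe $\cX_F$ over a finite extension $F'$ of $F$, and put $G=\Aut(\xi)$. By (iii) we may enlarge $F'$ so that all torsion points of $\Gant$ are rational over $F'$.

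We first construct a vector bundle, in the manner of Kresch (\cite{kresch}, proof of Proposition 3.5.9). Take a faithful representation $V$ of the affine group $G/\Gant$. It defines a vector bundle on $\cX_{F'}=BG$, whose direct image on $\cX_F$ we call $\cE$. The representation $\xi^*\cE$ of $G$ has $V$ as a direct summand, so its kernel is contained in $\Gant$. Conversely, $\Gant$ acts trivially on every linear representation of $G$. The kernel is therefore exactly $\Gant$.

After shrinking $U$ we may assume that $F'$ is the function field of a connected finite \'etale cover $U'\to U$, that $\xi$ extends to a $U$-morphism $U'\to\cX$, and that $\cE$ extends to $\cX$. Put
$$
Z=\ker\bigl(\Aut(\xi)\to{\rm GL}(\xi^*\cE)\bigr).
$$
This is a finitely presented group space over $U'$ with generic fibre $\Gant$. Shrinking once more, we may assume that it is a smooth separated commutative group scheme with connected fibres (\cite{ega}, \S\S 8, 9 and 17.7).

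We claim that all fibres of $Z$ have split torsion, without any further shrinking. This is clear if $\Gant$ is trivial. Otherwise $F'$ contains all roots of unity, by Lemma \ref{roots}. As $U'$ is normal, the same holds for all its residue fields. Now fix $n$. The scheme $Z[n]$ is \'etale and separated over $U'$, so each of its connected components is normal and irreducible, and dominates $U'$. Since $\Gant[n]$ is constant, these components are birational to $U'$. By Zariski's main theorem they map to $U'$ by open immersions. Hence every fibre of $Z[n]$ is constant, and thus diagonalizable. This proves the claim.

Let $\cY\to\cX$ be the frame bundle of $\cE$, and $W=\cY\times_{\cX}U'$ that of $\xi^*\cE$. The map $U'\to\cX$ is surjective because $\cX$ is a gerbe over $U$, so $W\to\cY$ is surjective too. If $w\in W$ lies over $u\in U'$, the automorphism group of its image in $\cY$ is $Z_u\otimes k(w)$. Lemma \ref{family} now gives $\ed_k\cY<\infty$. Finally, every object of $\cX$ over a field lifts to $\cY$ over the same field, by choosing a basis in the fibre of $\cE$. Therefore $\ed_k\cX\leq\ed_k\cY<\infty$.
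\end{proof}

This also finishes the proof of Theorem \ref{groups} $a)$. Indeed, the automorphism group of a $G$-torsor over a field $K$ becomes isomorphic to $G$ over a finite extension of $K$. So if $k_G$ is finite over $k$, then $BG$ satisfies (iii).

\begin{proof}[Proof of Corollary \ref{concrete}] $a)$ If the stabilizers are affine, we apply (\cite{brv}, Corollary 3.4). Otherwise there is a finitely generated extension $K$ of $k$ and an object $\xi\in\cX(K)$ such that $G=\Aut(\xi)$ is not affine. The algebraic closure of $k$ in a finite extension of $K$ is finite over $k$. So no finite extension of $K$ contains $\mu_{\ell^\infty}$ under the first hypothesis, or $\mu_\infty$ under the second. By Lemma \ref{roots} and Theorem \ref{groups} we get $\ed_KG=\infty$, and Lemma \ref{twist} concludes.

\smallskip

$b)$ Every geometric point of $\cX$ is defined over a finitely generated extension $K$ of $k$. By Theorem \ref{stacks}, it is then enough to show the following for a semi-abelian variety $S$ over $K$: its torsion points generate a finite extension of $K$ if and only if $S_{\overline K}$ descends to $k$. If $S_{\overline K}$ descends, then so does $S_{K'}$ for a finite extension $K'$ of $K$, and all torsion points are rational over $K'$.

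For the converse we may assume that all torsion points of $S$ are $K$-rational, and that $S$ is an extension of an abelian variety $A$ by $\Gm^r$. Let $B$ be the $K/k$-trace of $A$. In characteristic $0$ the map $B_K\to A$ is a closed immersion, and by the Lang--N\'eron theorem $A(K)/B(k)$ is finitely generated (see \cite{conrad} for both facts). The torsion subgroup of $A(K)$ is divisible, so it lies in $B(k)$. It is also Zariski dense, whence $A=B_K$.

The extension $S$ is now given by points $P_1,\dots,P_r$ of the dual abelian variety $B^\vee$ with values in $K$. Let $S_i$ be the quotient of $S$ corresponding to $P_i$. Up to sign, the extension of Galois $\Z/n\Z$-modules
$$
0\to\mu_n\to S_i[n]\to B[n]\to0
$$
is classified by the Kummer image of $P_i$ in $H^1(K,B^\vee[n])$. It splits, since the Galois action on $S_i[n]$ is trivial and $B[n]$ is free. Thus $P_i\in nB^\vee(K)$ for every $n$. But $B^\vee(K)/B^\vee(k)$ is finitely generated, again by Lang--N\'eron. Hence $P_i\in B^\vee(k)$ for all $i$, and $S$ descends to $k$.
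\end{proof}

\begin{rema}\label{poincare}\rm Let $E$ be a complex elliptic curve, $\mathcal P\to E^\vee$ the universal extension of $E$ by $\Gm$, and $\cX$ the classifying stack of this group scheme over $E^\vee$. All geometric stabilizers of $\cX$ have abelian quotient $E$. The generic fibre of $\mathcal P$ is classified by a non-constant point. It is therefore anti-affine (\cite{aa}, \S 2) and does not descend to $\C$, so $\ed_{\C}\cX=\infty$. By contrast, the fibres of $\cX$ over the closed points of $E^\vee$ have essential dimension at most $4$, by Proposition \ref{gerbe}.
\end{rema}

\section{Application to real abelian varieties}\label{secreal}

To prove Theorem \ref{real} we have to sharpen (\ref{sub}), which loses $\dim G$. For abelian varieties this loss can be avoided.

\begin{lem}\label{sup} For an abelian variety $A$ over a field $k$ of characteristic $0$ we have
$$
\ed_kA=\sup_n\,\ed_kA[n].
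$$
\end{lem}

\begin{proof} Every $A$-torsor over a field has finite order, so it is induced from an $A[n]$-torsor for some $n$. This gives one inequality.

For the other, fix $n$ and a faithful representation $V$ of $A[n]$. Put $K=k(V)^{A[n]}$ and let $\tau\in H^1(K,A[n])$ be the class of the torsor $\Spec k(V)$. This torsor is versal, so that $\ed_k\tau=\ed_kA[n]$ (\cite{bf}, \S 6). Suppose that the image of $\tau$ in $H^1(K,A)$ descends to a subfield $K_0$. The descended class lifts to some $\tau_0\in H^1(K_0,A[n'])$, where $n'$ is a multiple of $n$. Let $\tau'$ be the image of $\tau$ in $H^1(K,A[n'])$.

The Kummer sequence shows that $\tau'-(\tau_0)_K$ is the coboundary of a point of $A(K)$. Rational maps from $V$ to $A$ are constant, so $A(K)=A(k)$. Hence $\tau'$ descends to $K_0$. Applying (\ref{sub}) to the inclusion of finite groups $A[n]\subset A[n']$, we find $\ed_k\tau\leq\trdeg_kK_0$. Thus $\ed_kA[n]\leq\ed_kA$.
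\end{proof}

\begin{proof}[Proof of Theorem \ref{real}] Write $A(\C)=\mathfrak a/\Lambda$, where $\mathfrak a$ is the complex Lie algebra of $A$, and let $\sigma$ denote complex conjugation. Every lattice with involution is a direct sum of copies of the trivial lattice $\Z$, the sign lattice $\Z^-$ and the regular lattice $\Z[\sigma]$. As $\sigma$ is antilinear on $\mathfrak a$, its trace on $\Lambda$ is zero, and so $\Z$ and $\Z^-$ occur equally often. Moreover, $\pi_0(A(\R))\cong H^1(\langle\sigma\rangle,\Lambda)$, to which only the summands $\Z^-$ contribute, each giving $\Z/2\Z$. Therefore
$$
\Lambda\cong\Z[\sigma]^{g-s}\oplus\Z^s\oplus(\Z^-)^s.
$$
The character module of $A[n]=\Lambda/n\Lambda$ is $\Hom(\Lambda,\Z^-)/n$, which is again isomorphic to $\Lambda/n\Lambda$. Consequently $A[n]$ has a faithful real representation of dimension $e$ if and only if there is an equivariant surjection
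\begin{equation}\label{perm}
\Z^u\oplus\Z[\sigma]^v\to\Lambda/n\Lambda\qquad\text{with }\ u+2v=e.
\end{equation}

Since $\Z^-$ is a quotient of $\Z[\sigma]$, such a surjection exists for every $n$ with $u=s$ and $v=g$. The essential dimension of a finite group is at most the dimension of a faithful representation, so $\ed_{\R}A[n]\leq2g+s$ for all $n$.

Now take $n=4$ and any surjection (\ref{perm}). The quotient $\overline\Lambda$ of $\Lambda$ by $2\Lambda+(\sigma-1)\Lambda$ is a vector space of dimension $g+s$ over $\Z/2\Z$, so $u+v\geq g+s$. The invariants of $\Lambda/4\Lambda$ are generated by the elements $1+\sigma$ in the regular summands, $2$ in the sign summands and $1$ in the trivial summands. Only the last of these have nonzero image in $\overline\Lambda$. So the image of $\Z^u$ in $\overline\Lambda$ has dimension at most $s$, which forces $v\geq g$. Adding the two inequalities gives $e\geq2g+s$. By $(*)$ with $\ell=2$ we obtain $\ed_{\R}A[4]=2g+s$, and the theorem follows from Lemma \ref{sup}.
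\end{proof}

Let us finally note that for abelian varieties Theorem \ref{groups} $a)$ holds in a uniform form. Let $A$ have dimension $g$ over a field $k$ of characteristic $0$, and suppose that $d=\ed_kA$ is finite. Proposition \ref{key} and Lemmas \ref{roots} and \ref{sup} bound the degree of $k_A$, and Proposition \ref{gerbe} applied to $BA$ bounds $d$. The result is
$$
[k_A:k]\leq C(d)\qquad\text{and}\qquad d\leq 2g\,[k_A:k].
$$

\begin{thebibliography}{99}

\bibitem{bf} G. Berhuy, G. Favi, Essential dimension: a functorial point of view (after A. Merkurjev), {\em Doc. Math.} 8 (2003), 279--330.

\bibitem{birkar} C. Birkar, Singularities of linear systems and boundedness of Fano varieties, {\em Ann. of Math.} 193 (2021), 347--405.

\bibitem{bchm} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, {\em J. Amer. Math. Soc.} 23 (2010), 405--468.

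\bibitem{aa} M. Brion, Anti-affine algebraic groups, {\em J. Algebra} 321 (2009), 934--952.

\bibitem{bro} P. Brosnan, The essential dimension of a $g$-dimensional complex abelian variety is $2g$, {\em Transform. Groups} 12 (2007), 437--441.

\bibitem{bro2} P. Brosnan, Essential dimension and abelian varieties, preliminary report, AMS meeting abstract 1048-14-217 (2009).

\bibitem{brv} P. Brosnan, Z. Reichstein, A. Vistoli, Essential dimension of moduli of curves and other algebraic stacks (with an appendix by N. Fakhruddin), {\em J. Eur. Math. Soc.} 13 (2011), 1079--1112.

\bibitem{bs} P. Brosnan, R. Sreekantan, Essential dimension of abelian varieties over number fields, {\em C. R. Math. Acad. Sci. Paris} 346 (2008), 417--420.

\bibitem{conrad} B. Conrad, Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem, {\em Enseign. Math.} 52 (2006), 37--108.

\bibitem{dg} M. Demazure, P. Gabriel, {\em Groupes alg\'ebriques}, Masson, 1970.

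\bibitem{giraud} J. Giraud, {\em Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{ega} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, {\em Publ. Math. IH\'ES} 28 (1966) and 32 (1967).

\bibitem{km} N. Karpenko, A. Merkurjev, Essential dimension of finite $p$-groups, {\em Invent. Math.} 172 (2008), 491--508.

\bibitem{komo} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{kresch} A. Kresch, Cycle groups for Artin stacks, {\em Invent. Math.} 138 (1999), 495--536.

\bibitem{lmb} G. Laumon, L. Moret-Bailly, {\em Champs alg\'ebriques}, Springer, 2000.

\bibitem{ledet} A. Ledet, On the essential dimension of $p$-groups, in {\em Galois theory and modular forms}, Kluwer, 2004, 159--172.

\bibitem{lmmr} R. L\"otscher, M. MacDonald, A. Meyer, Z. Reichstein, Essential dimension of algebraic tori, {\em J. reine angew. Math.} 677 (2013), 1--13.

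\bibitem{prok} Yu. Prokhorov, Equivariant minimal model program, {\em Russian Math. Surveys} 76 (2021), 461--542.

\bibitem{ps} Yu. Prokhorov, C. Shramov, Jordan property for groups of birational selfmaps, {\em Compos. Math.} 150 (2014), 2054--2072.

\bibitem{r00} Z. Reichstein, On the notion of essential dimension for algebraic groups, {\em Transform. Groups} 5 (2000), 265--304.

\bibitem{r18} Z. Reichstein, The Jordan property of Cremona groups and essential dimension, {\em Arch. Math.} 111 (2018), 449--455.

\bibitem{serre} J-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, {\em Invent. Math.} 15 (1972), 259--331.

\end{thebibliography}

\end{document}
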